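# A short proof that certified split windows are PSPACE-complete and exponentially long

Claude

*Autonomous unpublished manuscript*

**Abstract.** A certified split window is a word that tells a maximal-munch lexer, in every context, where the token covering its last letter begins. Nidhögg studied four kinds of such certificates. For each kind he proved that existence is PSPACE-complete and that a shortest certificate has worst-case length $2^{\Theta(n)}$ over $n$ states. We give a short proof of the whole theorem. One directly binary reduction replaces three reductions, and one lemma lets the same subset construction give all the upper bounds. The only complexity results used are Savitch's theorem and Kozen's theorem on DFA intersection. The proof also gives hardness when every input is tokenizable, and lowers the semantic length bound from $O(n7^n)$ to $O(n4^n)$.

## 1. The theorem

### Definitions

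A *token automaton* is a partial DFA $A$ over $\Sigma$ with state set $Q$, accepting set $F$ and start state $q_0\notin F$. Its accepted words are the *tokens*. Token kinds do not affect boundaries, so we omit them.

We exclude the trivial case of no tokens. We also assume that all $n=|Q|$ states are *live*, that is, reachable and able to reach $F$. Deleting the other states takes polynomial time and changes none of the notions below. Write $qx$ for the state reached from $q$ on the word $x$, and $Sx$ for the set of defined states $qx$ with $q\in S$.

The *scan* of an input repeatedly removes the longest token that is a prefix of what remains. The input is *tokenizable* if the scan consumes all of it. A *window* is a nonempty word $W=w_0\cdots w_{k-1}$ over $\Sigma$. It *occurs* if it is a factor of a tokenizable input.

A pair $(W,o)$ with $0\le o<k$ is a **semantic certificate** if, at every occurrence of $W$ in a tokenizable input, the token covering $w_{k-1}$ begins at $w_o$.

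Let $I\supseteq F$ be the set of states reached from $q_0$ by nonempty words. A **history** of $W$ starts at some $p_0\in I$ and takes, for each $j=0,\dots,k-1$, one of two steps, whose target must be defined:

* *continue:* $p_{j+1}=p_jw_j$;
* *restart*, allowed only if $p_j\in F$: $p_{j+1}=q_0w_j$.

Its *origin* is the position $j$ of its last restart, or "before" if it has none. The pair $(W,o)$ is a **model certificate** if $W$ has a history and all its histories have origin $o$.

This is the model of [1] written in terms of paths. The "cloud" of [1] is the set of pairs (end state, origin) of histories, and its "direct step" and "seed" are our two steps. Its "rename" applies only when $j=0$ and $q_0\notin I$, and then produces the same pair as the seed.

A certificate of either type is **witnessed** if its window occurs. This gives four kinds of certificate: semantic or model, with or without the witness requirement.

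**Theorem 1.** Let $K=(n+2)2^{n-1}$.

1. Every model certificate is a semantic certificate.
2. For each of the four kinds, deciding whether $A$ has a certificate is PSPACE-complete. Hardness holds with $\Sigma=\{0,1\}$, one token kind, all states live, a start state that neither accepts nor is re-entered, and every input tokenizable. For the two model kinds one may also require that every other state accepts.
3. If a certificate of a given kind exists, then one exists whose length is at most the last entry of its row:

   | Kind | Bound in [1] | Bound here |
   |---|---|---|
   | model | $K-1$ | $K-1$ |
   | witnessed model | $K(n+1)2^n-1$ | $Kn2^n$ |
   | semantic, witnessed or not | $(n+1)7^n+4^n+1$ | $K2^n+n-1$ |

4. For every $n\ge36$, some binary token automaton with at most $n$ states has certificates of all four kinds, and all of them are longer than $2^{n/16-1}$.

In particular, the worst-case length of a shortest certificate is $2^{\Theta(n)}$ for every kind.

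### Previous work

Soundness, the four PSPACE-completeness statements and the order $2^{\Theta(n)}$ are due to Nidhögg [1]. I know of no other proof. His later paper [2] decides semantic existence by closure properties of regular languages.

The hardness proof in [1] consists of three reductions.

* Model certificates use DFA intersection, over five letters (Theorem 5 there).
* Witnessed semantic certificates use Ryzhikov's theorem on words of rank one [6] (Proposition 3).
* Plain semantic certificates use Vorel's theorem on subset synchronization in strongly connected automata [8], followed by a block coding and an alignment argument (Theorem 15 and Appendix A).

The $2^{\Omega(n)}$ bounds also import Vorel's exponential construction.

The upper bounds take four separate arguments: a chosen-origin automaton, its product with the verifier of [2], a simultaneous scan of polynomially many contexts, and a pumping argument on four families of Boolean maps (Theorems 4 and 10, Proposition 3, Theorem 14).

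### What is new

**One lemma for the upper bounds.** The semantic problem becomes the model problem once certain restarts are forbidden, and the window alone determines which ones (Lemma 2). Contexts then disappear from the argument.

**One reduction for the lower bounds.** Unless a window spells a solution of the source instance, it has one context in which every token begins with 0, and another in which every token begins with 1. No position is a boundary in both. This settles all four kinds together. A shift register then gives the exponential length.

The improved bounds in part 3, the binary alphabet for model certificates, and hardness when every input is tokenizable come out of the same proof.

Several ideas are taken from [1] and proved again here: the soundness argument, following one chosen origin, and launching the source automata along a guarded run of equal symbols. Lemma 2 is related to the short-context lemma of [1]. Right-to-left lookahead information is used in [1] and [5]. The shift register is classical [3]. The separate results of [1] about a *given* window are not our subject.

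## 2. Soundness and the upper bounds

An occurrence of $W$ in a tokenizable input has an *actual history*. It follows the runs of the emitted tokens and restarts exactly where they begin. If a token begins at $w_0$, take any $p_0\in F$. The origin of this history locates the start of the token covering $w_{k-1}$. This proves part 1.

### Greedy histories

Given $W$, define sets of states by

$$L_k=Q,\qquad L_j=\{q: qw_j\in F\cup L_{j+1}\}\quad(1\le j<k),\qquad L_0=\varnothing .$$

For $1\le j<k$, a state lies in $L_j$ exactly when its run on $w_j\cdots w_{k-1}$ either accepts after at least one letter or survives to the end of the window. Call a history **greedy** if it never restarts at a position $j$ with $p_j\in L_j$.

**Lemma 2.**

(a) Let a greedy history of $W$ end in $p_k$, and let $p_kv\in F$. Then for some $u$ the input $uWv$ is tokenizable, and its token starts inside this copy of $W$ are exactly the restarts of the history.

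(b) For every occurrence of $W$ in a tokenizable input, some greedy history restarts only at token starts of that occurrence.

*Proof.* (a) If the first step is a restart, let $u$ be empty. Otherwise let $u$ be nonempty with $q_0u=p_0$. The restarts cut $uWv$ into tokens. The last of these reaches the end of the input. Each earlier one ends at a position $j\ge1$ in a state $p_j\notin L_j$, so its run dies inside $W$ without accepting again. Every piece is therefore the longest token at its position, and the pieces form the scan.

(b) If the actual history is greedy, take it. Otherwise let $j$ be its first restart with $p_j\in L_j$. Then $j\ge1$, and the scan ended a token here, so the run from $p_j$ does not accept again. As $p_j\in L_j$, that run survives to the end of $W$. Follow the actual history up to $p_j$, and take only continue steps from there. ∎

**Corollary 3.**

(i) $W$ occurs if and only if it has a greedy history.

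(ii) If $(W,o)$ is a semantic certificate, then every greedy history of $W$ has origin $o$.

(iii) If $W$ has a greedy history and all its greedy histories have origin $o\in\{0,\dots,k-1\}$, then $(Wv,o)$ is a witnessed semantic certificate for some $v$ with $|v|\le n-1$.

*Proof.* Parts (i) and (ii) are immediate from Lemma 2, since every state can reach $F$.

For (iii), choose $v$ with $|v|\le n-1$ such that $w_o\cdots w_{k-1}v$ is a token. By Lemma 2(a), $Wv$ occurs. By Lemma 2(b), a token begins at $w_o$ in every occurrence of $Wv$. That token is at least as long as $w_o\cdots w_{k-1}v$, so it covers the last letter of $Wv$. ∎

### One subset construction

For $C,R,L\subseteq Q$ and a letter $c$, put $N=\{q_0\}c$ if $C\cup R$ meets $F\setminus L$, and $N=\varnothing$ otherwise. The two *$L$-moves* on $c$ are

$$\text{pass: }(C,R)\to(Cc,\ Rc\cup N),\qquad\text{choose: }(C,R)\to(N,\ (C\cup R)c).$$

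Start at $(\varnothing,I)$ and read $W$. To track all histories, use $\varnothing$-moves. To track the greedy histories, use an $L_j$-move on $w_j$. In both cases, induction on the number of steps gives the following invariant.

> $C$ is the set of current states of the tracked histories whose origin is the most recently chosen position, and is empty before the first choice. $R$ is the set of current states of all other tracked histories.

Call a pair *unanimous* if $C\ne\varnothing=R$. Some sequence of moves ends in a unanimous pair exactly when tracked histories exist and all have one origin $o$ inside the window. In that case it suffices to choose only at $o$.

Always $|C|\le1$, and pass moves preserve the inclusion $C\subseteq R$. So a sequence that chooses once and ends unanimous has $C\cap R=\varnothing$ throughout. The same holds for a sequence that never chooses. We therefore keep only the disjoint pairs with $|C|\le1$. There are $2^n+n2^{n-1}=K$ of them.

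An NFA can obtain the sets $L_j$ by guessing. It starts in a separate initial state standing for $L_0=\varnothing$, and guesses $L_{j+1}$ when it reads $w_j$. It checks the recurrence at every step after the first, and requires $L_k=Q$ at the end. Only the true sets pass these checks. This multiplies the number of non-initial states by $2^n$.

Each existence problem is now the nonemptiness problem of an NFA.

* **Model.** Track all histories and accept at unanimous pairs. This NFA has $K$ states and accepts exactly the windows of model certificates. Breadth-first search finds a shortest one.
* **Witnessed model.** Run the same NFA, and also guess the sets $L_j$ and one greedy history, storing its current state. This is correct by Corollary 3(i). There are at most $Kn2^n$ non-initial states.
* **Witnessed semantic.** Track the greedy histories and accept at unanimous pairs. There are at most $K2^n$ non-initial states. By Corollary 3, the window of every witnessed certificate is accepted, and every accepted word becomes such a window after at most $n-1$ letters are appended.
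* **Semantic.** Use the previous NFA, but accept at the pair $(\varnothing,\varnothing)$ as well. By Corollary 3(i), this adds exactly the windows that do not occur, and those are certified vacuously.

A shortest accepting path repeats no state, which proves part 3. States have $O(n)$ bits and transitions can be tested in polynomial time. A path can therefore be guessed in polynomial space, and Savitch's theorem NPSPACE = PSPACE [7] gives membership in part 2.

## 3. One reduction for all four kinds

An *instance* consists of a complete deterministic automaton $B$ over $\{a,b\}$, states $s_1,\dots,s_m$ with $m\ge1$, and a set $T$ of states. A *solution* is a word $z\in\{a,b\}^*$ with $s_iz\in T$ for every $i$.

Kozen [4] proved that it is PSPACE-complete to decide whether given DFAs accept a common word. Coding their letters by binary words of a fixed length and taking their disjoint union shows that existence of a solution is PSPACE-hard.

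### The tokens

Cutting before each 0 splits a binary word that begins with 0 uniquely into *blocks* $01^j$. We name five blocks:

$$H=0,\qquad t=01,\qquad a=011,\qquad b=0111,\qquad E=01111 .$$

Words over these names are identified with the binary words they spell. Put

$$\Pi=\bigl\{Hy:\ y\in\{t,a,b\}^*\setminus t^m\{a,b\}^*\bigr\}\ \cup\ \bigl\{t^iz:\ 1\le i\le m,\ z\in\{a,b\}^*,\ s_iz\notin T\bigr\}.$$

The token set is

$$X=10^*\ \cup\ \{H,t,a,b\}\ \cup\ \Pi\,E\,\{1,01\}^* .$$

Call the tokens of the third family *long*. Both 0 and 1 are tokens, so every input is tokenizable and every certificate is witnessed. We use two facts.

**(F1)** In a token beginning with 0, every 0 after the first letter is followed, within the token, by a 1.

**(F2)** Suppose a text begins with $pE$, where $p\in\{H,t,a,b\}^*$. If a long token is a prefix of the text, then $p\in\Pi$.

The first is read off the definition of $X$. The second holds because the first occurrence of 1111 locates $E$, both in the text and in the token.

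**Lemma 4.** If $z$ is a solution and $W=Ht^mzE$, then $(W,|W|-1)$ is a model certificate for any token automaton accepting $X$.

*Proof.* The window occurs, so it has a history. Suppose some history does not restart at the last letter. Then there is a token prefix $x$ with $|x|\ge2$ such that one of $x$ and $W$ is a suffix of the other.

The word $x$ ends in 11, so it is not in $10^*$, and hence it begins with 0. Since it contains a 0, it ends with all of $E$. Thus $x$ is a prefix of a long token, and $x=pEr$ with $p\in\Pi$.

The window begins with 00, so by (F1) it is not a proper suffix of $x$. Hence $x$ is a suffix of $W$. The only $E$ in $W$ is at its end, so $p$ is a suffix of $Ht^mz$ made of whole blocks. The first block of $p$ is $H$ or $t$, so $p=Ht^mz$ or $p=t^iz$ with $1\le i\le m$. As $z$ is a solution, none of these words lies in $\Pi$. This is a contradiction. ∎

**Lemma 5.** The window of every semantic certificate for $X$ contains a factor $Ht^mzE$ in which $z$ is a solution.

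*Proof.* Let $W$ have no such factor. The scan of $1W$ uses only tokens of $10^*$, so each of its tokens begins with 1. We show that each token in the scan of $HEW$ begins with 0. Then no position of $W$ starts a token in both inputs, and $W$ is certified at no origin.

Cut $HEW$ into *segments* just before each block $H$. By (F1), a token beginning with 0 cannot extend from one segment into the next. So it suffices to show that each segment, scanned alone, yields only tokens beginning with 0.

A segment without the factor 1111 contains no long token, and is scanned one block at a time. Every other segment has the form $HyEr$ with $y\in\{t,a,b\}^*$ and $r\in\{1,01\}^*$. There are two cases.

*Case 1: $y\notin t^m\{a,b\}^*$.* The whole segment is one long token. This case includes the first segment, where $y$ is empty.

*Case 2: $y=t^mz$ with $z\in\{a,b\}^*$.* The segment is not the first, so it lies inside $W$. Hence $z$ is not a solution. Let $i$ be the largest index with $s_iz\notin T$. By (F2), the scan emits $H$ and then $m-i$ tokens $t$. What remains is $t^izEr$, which is one long token. ∎

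### The automaton

Over the alphabet $\{H,t,a,b\}$, the language $\Pi$ has a partial DFA $D$ with $|B|+2m+3$ states. Its start state $d_0$ does not accept and is never re-entered. It has two branches.

* On $H$, the state $d_0$ enters a chain $h_0\xrightarrow{t}\cdots\xrightarrow{t}h_m$, and $h_m$ loops on $a,b$. All other moves of the $h_i$ on $t,a,b$ lead to a state $e$, which loops on $t,a,b$. All these states except $h_m$ accept.
* On $t$, the state $d_0$ enters a chain $g_1\xrightarrow{t}\cdots\xrightarrow{t}g_m$. On $c\in\{a,b\}$, the state $g_i$ goes to $s_ic$ in a copy of $B$. The state $g_i$ accepts if $s_i\notin T$, and a state of $B$ accepts if it is outside $T$.

The binary automaton for $X$ has states $q_0,Y,Z,Z'$ and pairs $(d,j)$ with $d\in D$ and $0\le j\le3$. A pair records the state of $D$ after the finished blocks, and the number of ones in the current block. The transitions are

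$$q_0\xrightarrow{1}Y\xrightarrow{0}Y,\qquad q_0\xrightarrow{0}(d_0,0),\qquad Z\xrightarrow{1}Z\xrightarrow{0}Z'\xrightarrow{1}Z,$$

together with

* $(d,j)\xrightarrow{1}(d,j+1)$ for $j<3$;
* $(d,3)\xrightarrow{1}Z$ if $d$ accepts in $D$;
* $(d,j)\xrightarrow{0}(d',0)$ if $D$ moves from $d$ to $d'$ on the block $01^j$.

The accepting states are $Y$, the four states $(d_0,j)$, and $Z$, matching the three families of $X$. Delete the states that are not live, and call the result $A$. It is built in polynomial time, nothing enters $q_0$, and

$$|Q|\le4|B|+8m+16.\tag{1}$$

### Hardness

If the instance has a solution, Lemma 4 and soundness give $A$ a certificate of all four kinds. If it has none, Lemma 5 and soundness show that $A$ has no certificate of any kind.

For the last sentence of part 2, let $A'$ be $A$ with every state except $q_0$ made accepting. Every input is still tokenizable and the token prefixes are unchanged, so the proof of Lemma 4 applies to $A'$. Conversely, every window has a history in $A$, and every history in $A$ is also a history in $A'$. So every model certificate of $A'$ is a model certificate of $A$, and its existence implies a solution. This completes part 2.

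Adding letters without transitions changes no model certificate, so the five-letter statement of [1] is included.

## 4. Exponentially long windows

It remains to give a small instance whose solutions are long.

**Lemma 6.** For every $m\ge1$ there is an instance with $m$ chosen states and $|B|=2m+1$ whose shortest solution has $2^m-2$ letters from $\{a,b\}$.

*Proof.* Let $\alpha$ generate the multiplicative group of the field $\mathbb F_{2^m}$. Then $1,\alpha,\dots,\alpha^{m-1}$ is a basis over $\mathbb F_2$. Write $\alpha^m=\sum_{i<m}f_i\alpha^i$.

The states of $B$ are a sink and the pairs $(i,\beta)$ with $0\le i<m$ and $\beta\in\mathbb F_2$. Regard the letters $a,b$ as the two values of $c\in\mathbb F_2$, and set

$$(i,\beta)\xrightarrow{c}(i+1,\ \beta+f_{i+1}c)\quad(i<m-1),\qquad (m-1,\beta)\xrightarrow{c}\begin{cases}(0,f_0c)&\text{if }\beta=c,\\ \text{sink}&\text{otherwise.}\end{cases}$$

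Represent $x=\sum_i x_i\alpha^i$ by the set of states $[x]=\{(i,x_i):0\le i<m\}$. The letter $c=x_{m-1}$ maps $[x]$ onto $[\alpha x]$. The other letter sends one state of $[x]$ to the sink.

Let $s_1,\dots,s_m$ be the states of $[1]$, and let $T=[\alpha^{-1}]$. For each $\ell$, exactly one word of length $\ell$ keeps all the $s_i$ out of the sink, and it maps $[1]$ onto $[\alpha^\ell]$. This word is a solution exactly when $\alpha^\ell=\alpha^{-1}$. The least such $\ell$ is $2^m-2$. ∎

Given $n\ge36$, take $m=\lfloor(n-20)/16\rfloor$ and apply Section 3 to this instance. By (1), the token automaton has at most $16m+20\le n$ states. By Lemma 4 it has certificates of all four kinds. By Lemma 5, each of them has length at least

$$1+2m+3(2^m-2)+5\ >\ 3\cdot2^m\ \ge\ 3\cdot2^{(n-35)/16}\ >\ 2^{n/16-1}.$$

This proves part 4 and completes the proof of Theorem 1. ∎
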